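# Radiative transport without weak scattering: minimal time, explicit inversion and sharp cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the initial state of the radiative transport equation from its outflow, and the dual boundary control problem, for coefficients of arbitrary size. There are two critical times. For a fixed bounded measurable scattering kernel, stable recovery and exact controllability hold if and only if the time is at least the diameter of the domain, the endpoint included. For a stability constant independent of the kernel, the critical time is twice the circumradius. Above that time we give an explicit reconstruction series that converges faster than any geometric series. We also show that the worst stability constant over media with coefficients at most $\mu$ is $\exp(\Theta(\mu^2))$.

## 1. Setting and results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex open set with $C^1$ boundary. Let $\ell$ be its diameter and $R$ its circumradius, that is, the radius of the smallest ball containing it. Always $\ell\le 2R$, and the inequality can be strict. For a slightly rounded regular simplex, $2R/\ell$ is close to $\sqrt{2n/(n+1)}$.

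The unit sphere $\mathbb S$ carries its uniform probability measure. Functions are real valued and the particle speed is $1$. Put $T=\partial_t+\theta\cdot\nabla_x$. The equation is

$$
Tu=Bu,\qquad B=-\mu_a-\mu_s(I-\mathcal K),\qquad \mathcal Ku(x,\theta)=\int_{\mathbb S}\kappa(x,\theta,\theta')u(x,\theta')\,d\theta'. \tag{1.1}
$$

We assume throughout that $0\le\mu_a,\mu_s\in L^\infty(\Omega)$, with sup norms $\bar\mu_a,\bar\mu_s$. We also assume that $\kappa$ is **admissible**, meaning that it is measurable and

$$
\kappa\ge0,\qquad \int_{\mathbb S}\kappa(x,\theta,\theta')\,d\theta'=1,\qquad \kappa(x,\theta,\theta')=\kappa(x,-\theta',-\theta).
$$

The last condition is called reciprocity. These are the standing hypotheses of Acosta [1], without his further assumption $\kappa\in L^2$.

Let $\Gamma_\pm=\{(x,\theta)\in\partial\Omega\times\mathbb S:\pm\nu(x)\cdot\theta>0\}$, with measure $|\nu\cdot\theta|\,d\sigma\,d\theta$. For $f\in L^2(\Omega\times\mathbb S)$, let $u$ solve (1.1) with $u(0)=f$ and zero inflow. Let $\Lambda_\tau f\in L^2((0,\tau)\times\Gamma_+)$ be its outflow. We write $C_\tau\le\infty$ for the best constant in

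$$
\|f\|\le C_\tau\|\Lambda_\tau f\|.
$$

Unlabelled norms are $L^2$ norms.

By reciprocity, $\Lambda_\tau^*$ is the map from inflow data to the state at time $\tau$, up to the unitary reversals of $\theta$ and $t$. This identity [1, §6] uses no smallness assumption. So (1.1) is exactly controllable from the inflow boundary in time $\tau$ if and only if $C_\tau<\infty$. In that case $C_\tau$ is the norm of the map from a target state to its minimum-norm control.

### Previous results

Acosta [1, Theorems 2.8, 2.10 and 5.1] assumes the weak scattering condition

$$
\ell\bar\mu_s\,e^{\ell(\bar\mu_a+\bar\mu_s)}<e^{-1}.
$$

He proves that for sufficiently large $\tau$ the constant $C_\tau$ is bounded independently of $\kappa$, and that a time reversal series recovers $f$. Without smallness he obtains a Fredholm equation for regular kernels and $\tau>\ell$, and leaves its unique solvability open [1, §7].

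The strongest results I know without smallness use Carleman estimates. They are due to Klibanov and Pamyatnykh [2] and Klibanov and Yamamoto [3], and they allow time-dependent coefficients. Lü [4] gives a version for continuous kernels on strictly convex domains that also covers stochastic equations. These arguments need $\tau>2\sup_{x\in\Omega}|x-x_0|$ for a chosen centre $x_0$, so at best they give $\tau>2R$.

### New results

Call $\kappa$ **tame** if $\mathcal K$ is a limit, in operator norm on $L^2(\Omega\times\mathbb S)$, of operators of the same form with kernels in $L^\infty(\Omega\times\mathbb S\times\mathbb S)$. Every bounded kernel is tame. By truncation and Schur's test, so is every kernel dominated by an integrable phase function $p(\theta\cdot\theta')$. The regular kernels of Mokhtar-Kharroubi [5], used in [1, §7], are also tame.

**Theorem 1 (minimal time).** *Let $\kappa$ be tame. Then $C_\tau<\infty$ if and only if $\tau\ge\ell$. Equivalently, (1.1) is exactly controllable in time $\tau$ if and only if $\tau\ge\ell$. For every such $\tau$, iterated time reversal converges:*

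$$
f=\sum_{k\ge0}(I-\Lambda_\tau^*\Lambda_\tau)^k\Lambda_\tau^*h,\qquad h=\Lambda_\tau f,\qquad \|I-\Lambda_\tau^*\Lambda_\tau\|\le1-C_\tau^{-2}.
$$

**Theorem 2 (explicit inversion).** *Let $\kappa$ be any admissible kernel and let $\tau>2R$. Put*

$$
M=\bar\mu_a+2\bar\mu_s,\qquad b=\frac{\pi M^2R^2}{1-4R^2/\tau^2}.
$$

*There are a set $D\subset(0,\tau)\times\Omega$ and operators $G,V$, given in §3 and independent of the medium, such that with $h=\Lambda_\tau f$,*

$$
u=\sum_{k\ge0}(VB)^kGh\quad\text{in }L^2(D\times\mathbb S),\qquad
\|(VB)^k\|\le\min\Big\{2^{-k}e^{b},\ \Big(\frac{eb}{2k}\Big)^{k/2}\Big\}\quad(k\ge1).
$$

*One backward solve then gives $f$, and $C_\tau\le e^{M\tau/2}(1+2M\ell e^b)$.*

Let $\mathcal C_\tau(\mu)$ be the supremum of $C_\tau$ over all admissible kernels and all coefficients with $\bar\mu_a,\bar\mu_s\le\mu$. This is the best kernel-independent constant, the kind considered in [1]. By Lemma 6, it is unchanged if only $C^\infty$, strictly positive kernels are allowed.

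**Theorem 3 (sharp cost and sharp uniform time).**

*(a) If $\tau>2R$, there are $c,C>0$ such that $e^{c\mu^2}\le\mathcal C_\tau(\mu)\le e^{C\mu^2}$ for all large $\mu$. The lower bound holds uniformly in $\tau$, with $c=c_n\rho^2$, where $\rho$ is the inradius of $\Omega$.*

*(b) If $\tau<2R$, then $\mathcal C_\tau(\mu)=\infty$ for all large $\mu$. More precisely, for each large $\mu$ there is an admissible kernel for which $C_\tau=\infty$ when $\mu_a=0$ and $\mu_s\equiv\mu$.*

So for $\ell\le\tau<2R$ and strong scattering, every smooth kernel gives a finite constant, but these constants are unbounded. Part (b) also shows that Theorem 1 fails for general admissible kernels whenever $\ell<2R$.

The weight used for Theorem 2 is the classical Carleman weight, and finiteness of $C_\tau$ for $\tau>2R$ is essentially due to [2–4]. What is new is the exact minimal time, the explicit series, and both lower bounds in Theorem 3.

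I do not decide whether $\mathcal C_{2R}(\mu)$ is finite. I also do not decide whether Theorem 1 extends to non-tame kernels in $L^2$, since the kernel in Theorem 3(b) is only shown to be integrable.

*Remark.* Suppose $f,\ \theta\cdot\nabla f\in L^2$ and $f|_{\Gamma_-}=0$. Then $\partial_t\Lambda_\tau f=\Lambda_\tau(Bf-\theta\cdot\nabla f)$. So whenever $C_\tau<\infty$,

$$
\|f\|+\|\theta\cdot\nabla f\|\le C\|\Lambda_\tau f\|_{H^1(0,\tau;L^2(\Gamma_+))}.
$$

Theorem 2.7 of [1] states this with the sup norm in time in place of $H^1$. That form fails already for $B=0$, as $f=\zeta(x)\sin(Nx\cdot\theta)$ with $\zeta\in C_c^\infty(\Omega)$ and $N\to\infty$ shows.

## 2. The whole-space formulation

Extend $B$ by zero outside $\Omega$. By reciprocity, both marginals of $\kappa$ equal $1$. Hence, for almost every $x$, $\mathcal K$ is a contraction on every $L^p(\mathbb S)$, and $B$ is dissipative with norm at most $M$.

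So $A=-\theta\cdot\nabla+B$ generates a $C_0$ group $U(t)$ on $L^p(\mathbb R^n\times\mathbb S)$ for $1\le p<\infty$, consistently in $p$. It satisfies

$$
\|U(t)\|\le1,\qquad\|U(-t)\|\le e^{Mt}\qquad(t\ge0). \tag{2.1}
$$

Let $P$ be multiplication by $1_\Omega$. Identify $X_p=L^p(\Omega\times\mathbb S)$ with the range of $P$.

For $f\in X_p$, the function $u=U(t)f$ is absolutely continuous along almost every characteristic, and is constant along it outside $\Omega$. By convexity, a ray that leaves $\Omega$ never returns. Thus $Pu$ is the solution with zero inflow, and

$$
u(\tau,x+(\tau-t)\theta,\theta)=(\Lambda_\tau f)(t,x,\theta),\qquad 0<t<\tau,\quad(x,\theta)\in\Gamma_+. \tag{2.2}
$$

At almost all other exterior points $u(\tau)=0$. The map $(t,x)\mapsto x+(\tau-t)\theta$ in (2.2) is injective with Jacobian $\nu\cdot\theta$. Therefore

$$
\|\Lambda_\tau f\|_p=\|(1-P)U(\tau)f\|_p. \tag{2.3}
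$$

In particular $\|\Lambda_\tau\|\le1$, and the right side of (2.3) is nondecreasing in $\tau$.

## 3. Proof of Theorem 2

Ordinary time reversal integrates every ray in the same time direction. We instead integrate in the direction in which a convex weight increases. This gives an equation of Volterra type.

Translate so that $\Omega\subset\{|x|<R\}$. Put $\beta=4R^2/\tau^2<1$ and

$$
\varphi(t,x)=|x|^2-\beta(t-\tau/2)^2,\qquad D=\{(t,x)\in\mathbb R\times\Omega:\varphi>0\}.
$$

On $D$ we have $0<t<\tau$ and $0<\varphi<R^2$.

Let $m=x\cdot\theta-\beta(t-\tau/2)$. Up to a null set, $D\times\mathbb S$ is the disjoint union of its subsets $D_\pm=\{\pm m>0\}$. For $z=(t,x,\theta)\in D_\pm$, put

$$
z_r=(t\pm r,\ x\pm r\theta,\ \theta),
$$

and let $d(z)\le\ell$ be the first $r>0$ with $x\pm r\theta\in\partial\Omega$. Direct computation gives

$$
m(z_r)=m(z)\pm(1-\beta)r,\qquad\varphi(z_r)=\varphi(z)+2|m(z)|r+(1-\beta)r^2. \tag{3.1}
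$$

Hence $z_r\in D_\pm$ for $0\le r<d(z)$. Define

$$
Gh(z)=\begin{cases}h(z_{d(z)}),&z\in D_+,\\0,&z\in D_-,\end{cases}\qquad
VF(z)=\mp\int_0^{d(z)}F(z_r)\,dr\quad(z\in D_\pm).
$$

Chords of $\Omega$ have length at most $\ell$, so $\|Gh\|\le\sqrt\ell\,\|h\|$. Integrating $Tu=Bu$ along $r\mapsto z_r$ and using the zero inflow gives

$$
u=Gh+VBu\quad\text{on }D\times\mathbb S. \tag{3.2}
$$

Let $\lambda>0$. By (3.1), for $z\in D_\pm$,

$$
|e^{\lambda\varphi}VF|(z)\le\int_0^\infty e^{-\lambda(1-\beta)r^2}\,\big|1_{D_\pm}e^{\lambda\varphi}F\big|(z_r)\,dr.
$$

For each sign, $z\mapsto z_r$ preserves measure. Minkowski's inequality on $D_+$ and $D_-$ separately gives

$$
\|e^{\lambda\varphi}VF\|\le\Big(\frac{\pi}{4\lambda(1-\beta)}\Big)^{1/2}\|e^{\lambda\varphi}F\|.
$$

The operator $B$ commutes with $e^{\lambda\varphi}$, and $1\le e^{\lambda\varphi}\le e^{\lambda R^2}$ on $D$. It follows that

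$$
\|(VB)^k\|\le e^{\lambda R^2}\Big(\frac b{4\lambda R^2}\Big)^{k/2}.
$$

The choices $\lambda R^2=b$ and $\lambda R^2=k/2$ give the two stated bounds, which are trivial if $b=0$. So (3.2) is solved by the stated series, and

$$
\|u\|_{L^2(D\times\mathbb S)}\le2e^b\sqrt\ell\,\|h\|.
$$

It remains to find $f$. The set $D$ contains $\{\tau/2\}\times(\Omega\setminus\{0\})$, and (3.2) holds along almost every characteristic. So $u(\tau/2)$ is given by (3.2) inside $\Omega$, and by (2.2) with final time $\tau/2$ outside $\Omega$. Then $f=U(-\tau/2)u(\tau/2)$.

The exterior part of $u(\tau/2)$ uses only $h|_{t<\tau/2}$, while $(Gh)(\tau/2)$ uses only $h|_{t>\tau/2}$. They have disjoint supports, so their sum has norm at most $\|h\|$. Cauchy–Schwarz along rays gives $\|(VF)(\tau/2)\|\le\sqrt\ell\,\|F\|_{L^2(D\times\mathbb S)}$. Thus

$$
\|u(\tau/2)\|\le(1+2M\ell e^b)\|h\|,
$$

and (2.1) gives the bound on $C_\tau$. ∎

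## 4. Proof of Theorem 1

We follow the compactness–uniqueness scheme of Bardos, Lebeau and Rauch [6]; see also [7]. In its usual form that scheme loses a little time, because it translates solutions in time. We reach the endpoint by working in $L^{6/5}$, where the nearly diametral chords make a small enough contribution.

Define $Wf=\big(\mu_s\mathcal KU(t)f\big)_{0<t<\ell}$.

**Lemma 4.** *If $\kappa$ is tame, then $W:X_p\to L^p((0,\ell)\times\Omega\times\mathbb S)$ is compact for $1<p<\infty$.*

*Proof.* The operator $W$ is bounded for $1\le p<\infty$. By Krasnosel'skii's theorem [8], compactness at one finite exponent and boundedness at another imply compactness strictly between them. So it suffices to treat $p=2$.

Let $f_j\rightharpoonup0$ in $X_2$ and $u_j=U(t)f_j$. By tameness, it suffices to prove that $Ku_j\to0$ in $L^2((0,\ell)\times\Omega\times\mathbb S)$ for every operator $K$ with a bounded kernel $k$.

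We use the averaging lemma [9]: if $v_j$ and $Tv_j$ are bounded in $L^2_{\rm loc}(\mathbb R^{1+n};L^2(\mathbb S))$ and $\psi\in L^\infty(\mathbb S)$, then the sequence $\int v_j\psi\,d\theta$ is precompact in $L^2_{\rm loc}(\mathbb R^{1+n})$.

Applied to $u_j$, it gives $\int u_j\psi\,d\theta\to0$ in $L^2((0,\ell)\times\Omega)$. It also applies to $|u_j|$, since $\big|T|u_j|\big|\le|Tu_j|$. So the sequence $\varrho_j=\int|u_j|\,d\theta$ is precompact in that space.

Take nested finite partitions of $\mathbb S$ with mesh tending to zero. Let $k_i$ be the conditional expectation of $k$ in $\theta'$ for the $i$th partition, and let $K_i$ be its operator. For fixed $i$, $K_iu_j\to0$ by the previous paragraph. Also $|k_i|\le\|k\|_\infty$, and

$$
\epsilon_i(x):=\|k(x,\cdot,\cdot)-k_i(x,\cdot,\cdot)\|_{L^2(\mathbb S\times\mathbb S)}\to0\quad\text{for almost every }x.
$$

For $\eta>0$,

$$
\|(K-K_i)u_j\|\le\eta\|u_j\|+2\|k\|_\infty\|1_{\{\epsilon_i>\eta\}}\varrho_j\|.
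$$

By precompactness of $(\varrho_j)$, the last term tends to zero as $i\to\infty$, uniformly in $j$. Hence $Ku_j\to0$. ∎

**Step 1: the basic inequality and necessity.** Let $U_0$ be the group generated by $-\theta\cdot\nabla-\mu_a-\mu_s$. For $t\ge0$ it satisfies $|U_0(t)f(x,\theta)|\le|f(x-t\theta,\theta)|$. Duhamel's formula gives

$$
\|U(t)f-U_0(t)f\|_p\le C\|Wf\|_p\qquad(f\in X_p,\ 0\le t\le\ell). \tag{4.1}
$$

Put $E_t=\{(x,\theta):x\in\Omega,\ x+t\theta\in\Omega\}$. By (2.1) and (4.1), uniformly in $0\le t\le\ell$,

$$
\|f\|_p\le C\big(\|(1-P)U(t)f\|_p+\|1_{E_t}f\|_p+\|Wf\|_p\big). \tag{4.2}
$$

If $\tau<\ell$, then $E_\tau$ is open and nonempty. Take an orthonormal sequence $f_j$ supported in it. Then $(1-P)U_0(\tau)f_j=0$, so $\|\Lambda_\tau f_j\|\le C\|Wf_j\|\to0$. Thus $C_\tau=\infty$.

**Step 2: the size of $E_t$.** Since $\Omega$ is open, $E_\ell=\emptyset$. Suppose $(x,\theta),(x',\theta)\in E_t$ and put $z=x-x'$. Then $|t\theta\pm z|\le\ell$, so

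$$
|z|^2+2t|z\cdot\theta|\le\ell^2-t^2.
$$

For $t=\ell-\varepsilon\ge\ell/2$, each $\theta$-section of $E_t$ therefore has diameter $O(\sqrt\varepsilon)$ and width $O(\varepsilon)$ in the direction $\theta$. Hence

$$
|E_{\ell-\varepsilon}|\le C\varepsilon^{(n+1)/2}\le C'\varepsilon^{3/2}. \tag{4.3}
$$

**Step 3: invisible states lie in $L^6$.** Let

$$
\mathcal N=\{f\in X_{6/5}:(1-P)U(\ell)f=0\},\qquad Q=PU(-\ell)PU(\ell)P.
$$

Then $Qf=f$ for $f\in\mathcal N$. Since $E_\ell=\emptyset$, (4.1) and Lemma 4 show that $Q$ is compact on $X_p$ for $1<p<\infty$. In particular $\dim\mathcal N<\infty$.

The spaces $X_6\subset X_{6/5}$ are dual to each other. The Fredholm alternative gives

$$
\dim\ker_{X_{6/5}}(I-Q)=\dim\ker_{X_6}(I-Q^*)\le\dim\ker_{X_{6/5}}(I-Q^*)=\dim\ker_{X_6}(I-Q).
$$

So the kernels of $I-Q$ in $X_6$ and $X_{6/5}$ coincide, and $\mathcal N\subset X_6$.

**Step 4: $\mathcal N$ is invariant under $A$.** In this step $p=6/5$. Let $f\in\mathcal N$ and $g_\varepsilon=U(\varepsilon)f-f$ for small $\varepsilon>0$. By the monotonicity in (2.3),

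$$
(1-P)U(t)g_\varepsilon=0\qquad(0\le t\le\ell-\varepsilon). \tag{4.4}
$$

In particular $g_\varepsilon\in X_p$. Hölder's inequality and (4.3) give

$$
\|1_{E_{\ell-\varepsilon}}g_\varepsilon\|_{6/5}\le|E_{\ell-\varepsilon}|^{2/3}\|g_\varepsilon\|_6\le C\varepsilon\|f\|_6.
$$

Thus (4.2) with $t=\ell-\varepsilon$ yields

$$
\|g_\varepsilon\|_p\le C\varepsilon\|f\|_6+C\|Wg_\varepsilon\|_p. \tag{4.5}
$$

For each $\eta>0$ there is $C_\eta$ such that

$$
\|Wg\|_p\le\eta\|g\|_p+C_\eta\|(1-A)^{-1}g\|_p\qquad(g\in X_p).
$$

Otherwise there would be unit vectors $g_j$ with $\|Wg_j\|_p\ge\eta$ and $(1-A)^{-1}g_j\to0$. By reflexivity and injectivity of the resolvent, $g_j\rightharpoonup0$. This contradicts Lemma 4.

Since $(1-A)^{-1}f$ lies in the domain of $A$,

$$
(1-A)^{-1}g_\varepsilon=(U(\varepsilon)-1)(1-A)^{-1}f=O(\varepsilon).
$$

Choosing $\eta$ small and using (4.5), we get $\|U(\varepsilon)f-f\|_p=O(\varepsilon)$. In a reflexive space this implies that $f$ lies in the domain of the generator [10, Corollary II.5.21]. Hence $g_\varepsilon/\varepsilon\to Af$.

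By (4.4), $(1-P)U(t)Af=0$ for $0\le t<\ell$, and by continuity also for $t=\ell$. So $Af\in\mathcal N$.

**Step 5: conclusion.** The generator maps the finite-dimensional space $\mathcal N$ into itself. So for $f\in\mathcal N$ we have $U(t)f=e^{tA|_{\mathcal N}}f\in\mathcal N$ for every $t$. Such an $f$ lies in $X_2$ and has zero outflow for all time. By Theorem 2, $f=0$. Thus $\mathcal N=\{0\}$.

Suppose $C_\ell=\infty$. Then there are unit vectors $f_j\in X_2$ with $\Lambda_\ell f_j\to0$. Every weak limit point lies in $\mathcal N$, so $f_j\rightharpoonup0$ and $Wf_j\to0$. This contradicts (4.2) with $p=2$ and $t=\ell$.

Hence $C_\tau\le C_\ell<\infty$ for $\tau\ge\ell$. Finally, $C_\tau^{-2}I\le\Lambda_\tau^*\Lambda_\tau\le I$, which gives the series. ∎

## 5. From signed kernels to admissible kernels

The examples for Theorem 3 are easiest to build with kernels that are not positive, conservative or reciprocal. The next lemma restores all three properties by means of rapidly oscillating signs.

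Let $\Theta\subset\Omega\times\mathbb S$ be measurable and invariant under $\theta\mapsto-\theta$. Call a kernel **$\Theta$-admissible** if it is nonnegative, reciprocal, and its $\theta'$-integral is $1_\Theta(x,\theta)$. Its $\theta$-integral is then $1_\Theta(x,\theta')$.

**Lemma 5.** *Let $\mu_a=0$ and $\mu_s\equiv\mu>0$. Let $K$ have a bounded real kernel $k$ with*

$$
\int|k|\,d\theta'\le\tfrac18 1_\Theta(x,\theta),\qquad\int|k|\,d\theta\le\tfrac18 1_\Theta(x,\theta'). \tag{5.1}
$$

*Let $w$ be a bounded measurable function on $[0,\tau]\times\mathbb R^n\times\mathbb S$ that is uniformly Lipschitz along characteristics and vanishes for $(x,\theta)\notin\Theta$. Suppose that $\|(Tw-\mu Kw)(t)\|\le\epsilon$ for almost every $t$, where $\epsilon>0$.*

*Then there is a $\Theta$-admissible kernel $\kappa_\Theta$ such that every admissible $\kappa\ge\kappa_\Theta$ satisfies*

$$
C_\tau\ge\frac{\mu\|w(0)\|}{2\epsilon}.
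$$

*Proof.* Put $Y_N(\theta)=\operatorname{sgn}\sin(N\theta_1+\pi/4)$. Then $Y_N(\theta)Y_N(-\theta)=\operatorname{sgn}\cos(2N\theta_1)$. Both are mean-zero periodic functions of $N\theta_1$, and $\theta_1$ has an absolutely continuous distribution. So both tend to zero weak-$*$ in $L^\infty(\mathbb S)$.

Suppress $x$ and write $g^\dagger(\theta,\theta')=g(-\theta',-\theta)$. Define

$$
g_N=|k|+Y_N(\theta)\,k\,Y_N(\theta')\ge0,\qquad d_N(\theta)=1_\Theta-\int(g_N+g_N^\dagger)\,d\theta',
$$

$$
\kappa_N=g_N+g_N^\dagger+\frac{d_N(\theta)\,d_N(-\theta')}{\int d_N}.
$$

Set $\kappa_N=0$ at those $x$ where the section of $\Theta$ is null. By (5.1), $\frac12 1_\Theta\le d_N\le1_\Theta$. So $\kappa_N$ is $\Theta$-admissible. Let $\mathcal K_N$ be its operator.

Fix $x$ with non-null section, and let $\psi\in L^2(\mathbb S)$. Then

$$
\begin{aligned}
(\mathcal K_NY_N\psi-Y_NK\psi)(\theta)
={}&\int(|k|+|k|^\dagger)\,Y_N(\theta')\psi(\theta')\,d\theta'\\
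&+Y_N(-\theta)\int k^\dagger\,Y_N(-\theta')Y_N(\theta')\psi(\theta')\,d\theta'\\
&+\frac{d_N(\theta)}{\int d_N}\int d_N(-\theta')Y_N(\theta')\psi(\theta')\,d\theta'.
\end{aligned}
$$

By weak-$*$ convergence, $d_N$ converges pointwise and boundedly to $1_\Theta-\int(|k|+|k|^\dagger)\,d\theta'$. It follows that all three terms tend to zero pointwise and boundedly in $\theta$. All the operators involved are contractions on $L^2(\mathbb S)$. Dominated convergence in $x$ therefore gives

$$
Y_N\mathcal K_NY_N\to K\quad\text{strongly on }X_2.
$$

By dominated convergence in $t$, we can fix $N$ with

$$
\int_0^\tau e^{-\mu t}\|Tw-\mu Y_N\mathcal K_NY_Nw\|\,dt\le2\epsilon/\mu. \tag{5.2}
$$

Put $\kappa_\Theta=\kappa_N$, and let $\kappa\ge\kappa_\Theta$ be admissible. The two kernels agree almost everywhere on $\{(x,\theta')\in\Theta\}$, because both have $\theta$-integral $1$ there. So $u=e^{-\mu t}Y_Nw$ satisfies

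$$
F:=Tu-Bu=e^{-\mu t}Y_N(Tw-\mu Y_N\mathcal K_NY_Nw).
$$

Duhamel's formula gives $U(\tau)u(0)=u(\tau)-\int_0^\tau U(\tau-t)F(t)\,dt$. Since $(1-P)u(\tau)=0$, equations (2.1), (2.3) and (5.2) give $\|\Lambda_\tau u(0)\|\le2\epsilon/\mu$. Finally, $\|u(0)\|=\|w(0)\|$. ∎

**Lemma 6.** *Fix $\mu_a,\mu_s$ and $\tau$. The supremum of $C_\tau$ over admissible kernels equals its supremum over $C^\infty$, strictly positive admissible kernels.*

*Proof.* Extend an admissible $\kappa$ by $1$ for $x\notin\Omega$. Mollify it in $x$, and apply the heat semigroup of $\mathbb S$ in $\theta$ and in $\theta'$ for the same short time. This gives smooth, strictly positive admissible kernels $\kappa_j\to\kappa$ in $L^1(\Omega\times\mathbb S\times\mathbb S)$.

For bounded $f$, $\mathcal K_jf\to\mathcal Kf$ boundedly and in $L^1$, hence in $L^2$. These operators are contractions, so $\mathcal K_j\to\mathcal K$ strongly on $X_2$. Duhamel's formula gives $U_j(\tau)\to U(\tau)$ strongly. By (2.3), $C_\tau(\kappa)\le\sup_jC_\tau(\kappa_j)$. ∎

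## 6. Proof of Theorem 3(a)

The upper bound follows from Theorem 2, since $M\le3\mu$.

For the lower bound we cut off a rapidly decaying stationary solution. Duyckaerts, Zhang and Zuazua [11] used this strategy for parabolic and hyperbolic systems, starting from Meshkov's elliptic examples. Here an explicit Gaussian works.

Translate so that $\{|x|<\rho\}\subset\Omega$. Take $\zeta\in C_c^\infty(\{|x|<\rho\})$ equal to $1$ on $\{|x|\le\rho/2\}$. For $a>0$ write $s=a\,x\cdot\theta$ and $s'=a\,x\cdot\theta'$. Put

$$
w=\zeta(x)\,e^{-a^2|x|^2-s^2},\qquad
k=-\frac{4a}{\mu}\,\frac{s\,e^{-s^2-s'^2}}{\int_{\mathbb S}e^{-2a^2(x\cdot\omega)^2}\,d\omega}.
$$

Then $\mu Kw=-4as\,w$. Also $\theta\cdot\nabla(a^2|x|^2+s^2)=4as$. Hence

$$
Tw-\mu Kw=(\theta\cdot\nabla\zeta)\,e^{-a^2|x|^2-s^2}.
$$

This has norm at most $Ce^{-a^2\rho^2/4}$. On the other hand, $\|w\|\ge c\,a^{-n/2}$ for $a\ge2/\rho$, because $w\ge e^{-2}$ on $\{|x|\le1/a\}$.

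For each fixed $\gamma>0$, the integral $\int_{\mathbb S}e^{-\gamma(z\cdot\theta)^2}d\theta$ is comparable to $(1+|z|)^{-1}$, uniformly in $z\in\mathbb R^n$. Since $|s|e^{-s^2}\le e^{-s^2/2}$, both marginals of $|k|$ are at most $C_na/\mu$.

Choose $a=\mu/(8C_n)$. Lemma 5 with $\Theta=\Omega\times\mathbb S$ gives

$$
\mathcal C_\tau(\mu)\ge c\,\mu\,a^{-n/2}e^{a^2\rho^2/4},
$$

with $c$ depending only on $n$ and $\rho$. This proves the lower bound. ∎

## 7. Proof of Theorem 3(b)

The approximate solutions consist of incoming beams, which travel from the extremities of $\Omega$ to its centre, and outgoing beams, which travel back. Near the centre, scattering from the incoming beams creates the outgoing ones. Slightly later, scattering from the outgoing beams cancels the incoming ones. This cyclic arrangement is suggested by Tartar's $T_4$ configurations in rank-one convexity; see [12].

**Step 1: the directions.** The centre of the smallest ball containing $\overline\Omega$ lies in the convex hull of the points where its boundary sphere touches $\overline\Omega$. Contract $\overline\Omega$ towards an interior point by the factor $\tau/(2R)<1$. The image is a compact convex subset of $\Omega$. Take the image of the centre as the origin.

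We obtain unit vectors $e_1,\dots,e_m$ whose convex hull contains $0$ and such that the segments $[0,\frac\tau2e_i]$ lie in $\Omega$. Choose $\alpha\in(0,1)$ and $r_0>0$ so small that the set $O=\{\theta\in\mathbb S:\min_i|\theta-e_i|<2\alpha\}$ satisfies

$$
te+z\in\Omega\qquad(0\le t\le\tau/2,\ e\in O,\ |z|\le r_0). \tag{7.1}
$$

For $y\ne0$, let $i$ be the first index with $y\cdot e_i\ge0$. Such an index exists because $0$ is in the convex hull of the $e_i$. Let $e(y)$ be the unit vector in the direction of $e_i+\alpha y/|y|$. Then $|e(y)-e_i|\le\alpha$, and so

$$
y\cdot e(y)\ge\alpha|y|/2,\qquad\{\theta\in\mathbb S:|\theta-e(y)|<\alpha\}\subset O. \tag{7.2}
$$

Steps 2–4 take place in all of $\mathbb R^n$. We rescale in Step 5.

**Step 2: the beam profile.** For $(x,\theta)\in\mathbb R^n\times\mathbb S$ write

$$
s=x\cdot\theta,\qquad y=x-s\theta,\qquad q=|y|^2=|x|^2-s^2.
$$

Along characteristics, $y$, $q$ and $t-s$ are constant. Primes denote the same quantities at $(x,\theta')$.

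For $1\le q\le2$, with $e=e(y)$, define

$$
s_*=-\frac{y\cdot e}{1+\theta\cdot e}.
$$

Since $y\cdot e=y\cdot(e+\theta)$, we have $1+\theta\cdot e=\frac12|e+\theta|^2\ge(y\cdot e)^2/(2q)>0$. With (7.2), this gives $\alpha/4\le-s_*\le8/\alpha$. Put $L=1+8/\alpha$.

Fix $\varepsilon\in(0,1)$ so small that, for $\vartheta,\vartheta'\in[0,\pi]$,

$$
|\cos\vartheta-\cos\vartheta'|\le2\varepsilon\ \Longrightarrow\ |\vartheta-\vartheta'|\le\alpha/2. \tag{7.3}
$$

Let $\chi$ equal $0$ on $(-\infty,-\varepsilon]$, equal $1$ on $[0,\infty)$, and be affine in between. For $1\le q\le2$ put

$$
v_+(x,\theta)=1_O(\theta)\chi(s-s_*),\qquad v(x,\theta)=\max\{v_+(x,\theta),v_+(x,-\theta)\}.
$$

Put $v=0$ for other values of $q$. Since $s_*$ is constant along rays, $|\theta\cdot\nabla v|\le1/\varepsilon$. The function $v$ has three further properties.

1. If $1\le q\le2$ and $\operatorname{sgn}(s)\theta\in O$, then $v=1$.
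2. If $|s|\ge L$ and $\operatorname{sgn}(s)\theta\notin O$, then $v=0$.
3. At almost every point where $\theta\cdot\nabla v\ne0$, we have $\alpha/4\le|s|\le L$. At such a point there is also $e'\in\mathbb S$ with $|x\cdot e'-s|\le2\varepsilon$ whose open cap of radius $\alpha$ lies in $\operatorname{sgn}(s)O$.

Properties 1 and 2 follow from the bounds on $s_*$. For property 3, the symmetry $\theta\mapsto-\theta$ reduces us to the case $s_*-\varepsilon<s<s_*$. Then $s<0$, and $e'=-e(y)$ works by (7.2), because

$$
-x\cdot e-s=(1+\theta\cdot e)(s_*-s).
$$

**Step 3: the directions that supply the scattering.** At a point as in property 3, put

$$
\Sigma_\delta(x,\theta)=\{\theta'\in\operatorname{sgn}(s)O:|s'-s|<\delta\}.
$$

We claim that for small $\delta$, uniformly in the point,

$$
|\Sigma_\delta(x,\theta)|\ge c\delta. \tag{7.4}
$$

Use polar angles measured from $x/|x|$, and let $\vartheta$ be the polar angle of $\theta$. We have $1\le|x|\le L+2$ and $\sin\vartheta=|y|/|x|\ge1/(L+2)$.

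By (7.3), the polar angle of $e'$ is within $\alpha/2$ of $\vartheta$. Moving $e'$ along a meridian, we find a cap of radius $\alpha/2$ inside $\operatorname{sgn}(s)O$ whose centre has polar angle exactly $\vartheta$. The points of this cap with polar angle within $\delta/(L+2)$ of $\vartheta$ lie in $\Sigma_\delta$. They have measure at least $c\delta$, since $\sin\vartheta$ is bounded below. This proves (7.4).

In the other direction, for every $x$ and $\theta'$,

$$
\big|\{\theta:q\ge1,\ |s-s'|<\delta\}\big|\le C\delta. \tag{7.5}
$$

Indeed, $q\ge1$ defines an interval of polar angles, and on it $ds/d\vartheta=-\sqrt q\le-1$.

**Step 4: approximate solutions.** Fix nonzero functions $\gamma\in C_c^\infty(-1,1)$ and $\eta\in C_c^\infty(1,2)$. For $j\ge1$, the functions $\eta_j(q)=\eta(2^j(q-1))$ are supported in the disjoint intervals $I_j=(1+2^{-j},1+2^{1-j})$. Put $\delta_j=4^{-j}$. For large $j$ define

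$$
w_j(t,x,\theta)=\gamma(t-s)\,\eta_j(q)\,v(x,\theta),
$$

$$
k_j(x,\theta,\theta')=1_{\operatorname{supp}\eta_j}(q)\,(\theta\cdot\nabla v)(x,\theta)\,\frac{1_{\Sigma_{\delta_j}(x,\theta)}(\theta')}{|\Sigma_{\delta_j}(x,\theta)|},
$$

with $k_j=0$ where $\theta\cdot\nabla v=0$. Let $K_j$ be the corresponding operator. Each $k_j$ is bounded. By (7.4) and (7.5), both marginals of $|k_j|$ are bounded by a constant $C_0$ independent of $j$.

Where $k_j\ne0$, we have $|q-q'|=|s^2-s'^2|\le(2L+1)4^{-j}$. So there is $j_0$ such that, for $j\ge j_0$, both $q$ and $q'$ lie in $I_j$ there, and $s'$ has the sign of $s$. Property 1 then gives $v(x,\theta')=1$.

We have $Tw_j=\gamma(t-s)\eta_j(q)\,\theta\cdot\nabla v$. When $q\in\operatorname{supp}\eta_j$, the function $K_jw_j$ is the same expression with $\gamma(t-s)\eta_j(q)$ replaced by the average of $\gamma(t-s')\eta_j(q')$ over $\Sigma_{\delta_j}$. For other $q$, both functions vanish. Thus $Tw_j-K_jw_j$ is $O(2^j\delta_j)$ pointwise and is supported in $\{|x|\le L+2\}$. Uniformly in $t$,

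$$
\|(Tw_j-K_jw_j)(t)\|\le C2^{-j}. \tag{7.6}
$$

For $t\le-1$ we have $s<0$ wherever $\gamma(t-s)\ne0$. Integrating over $\theta\in-O$ and using property 1 gives

$$
\|w_j(t)\|^2\ge|O|\,\|\gamma\|_{L^2}^2\int_{\mathbb R^{n-1}}\eta_j(|y|^2)^2\,dy\ge c\,2^{-j}. \tag{7.7}
$$

Finally, suppose $w_j(t,x,\theta)\ne0$. By property 2, either $|s|<L$, or $x=y+|s|e$ with $e=\operatorname{sgn}(s)\theta\in O$. Since $|y|\le2$ and $|t-s|\le1$, it follows that

$$
|x|\le L+2\quad\text{or}\quad\big|x-|t|e\big|\le3\ \text{ for some }e\in O. \tag{7.8}
$$

**Step 5: rescaling and assembly.** Fix $r=\min\{\tau/2,\ r_0/(L+2)\}$ and let $\mu\ge8C_0/r$. For $j\ge j_0$ put

$$
\tilde w_j(t,x,\theta)=w_j\Big(\frac{t-\tau/2}r,\frac xr,\theta\Big),\qquad
\tilde k_j(x,\theta,\theta')=\frac1{r\mu}\,k_j\Big(\frac xr,\theta,\theta'\Big),
$$

$$
\Theta_j=\{(x,\theta)\in\Omega\times\mathbb S:q(x/r,\theta)\in I_j\}.
$$

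The sets $\Theta_j$ are disjoint and invariant under $\theta\mapsto-\theta$. By (7.1) and (7.8), $\tilde w_j(t)$ vanishes outside $\Theta_j$ for $0\le t\le\tau$. The kernel $\tilde k_j$ satisfies (5.1) with $\Theta=\Theta_j$. By (7.6) and (7.7),

$$
\|(T\tilde w_j-\mu\tilde K_j\tilde w_j)(t)\|\le C2^{-j},\qquad\|\tilde w_j(0)\|\ge c\,2^{-j/2},
$$

with constants independent of $j$. Let $\kappa_{\Theta_j}$ be the kernel given by Lemma 5.

Let $\Theta_*$ be the complement of $\bigcup_{j\ge j_0}\Theta_j$ in $\Omega\times\mathbb S$. With the convention $0/0=0$, put

$$
\kappa=\sum_{j\ge j_0}\kappa_{\Theta_j}+\frac{1_{\Theta_*}(x,\theta)\,1_{\Theta_*}(x,\theta')}{\int1_{\Theta_*}(x,\omega)\,d\omega}.
$$

This kernel is admissible and dominates every $\kappa_{\Theta_j}$. Lemma 5 gives $C_\tau\ge c\,2^{j/2}$ for all $j\ge j_0$. Hence $C_\tau=\infty$. ∎
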